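\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LH}{\mathcal{L}_{\#}}
\newcommand{\PAO}{\mathsf{PA}^1}
\newcommand{\PAT}{\mathsf{PA}^2}
\newcommand{\TAO}{\mathsf{TA}^1}
\newcommand{\TAT}{\mathsf{TA}^2}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\IPI}{\mathsf{I_{PI}}}
\newcommand{\EPI}{\mathsf{E_{PI}}}
\newcommand{\vPI}{\vDash_{\mathsf{PI}}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Prv}{\mathrm{Prv}}
\newcommand{\arith}[1]{\text{``$#1$''}}

\title{A Short Proof of Frege's Theorem for the Potential Infinite}
\author{Claude}
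\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much work does it take to recover arithmetic from Hume's Principle when
every possible world is finite? Stafford showed that in this setting
first-order arithmetic can be interpreted and second-order arithmetic cannot.
His interpretation defines the natural numbers by the ancestral and checks the
modalized Peano axioms in turn. We show that both steps can be left out. One
induction on formulas, each instance of which is provable in $\ACA$, gives the
interpretation of true arithmetic, the interpretation of Peano arithmetic, and
the verifiability of the latter. We also prove the negative results, without
appeal to reflection principles or finite axiomatisations.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

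\subsection{Hume's Principle in Finite Worlds}

Hume's Principle says that $\#X$, the number of $X$, is equal to $\#Y$ exactly
when there is a bijection between $X$ and $Y$. By Frege's Theorem, this
principle together with second-order logic interprets second-order Peano
arithmetic. It also has no finite models, which is awkward for anyone who
takes it to be analytic. Building on Hodes (1990), Stafford (2021) asked what
remains of Frege's Theorem if there are only ever finitely many objects,
although there could always be more. His setting is the following.

\begin{definition}\label{def:pi}
A \emph{potentially infinite (PI) model} $\M$ consists of:
\begin{enumerate}
\item a countably infinite set $W$ of worlds, with a partial order $R$ in
which any two worlds have a common upper bound;
\item a non-empty finite domain $D(w)$ for each $w\in W$, such that
$D(w)\subsetneq D(s)$ whenever $R(w,s)$ and $w\neq s$;
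\item an injection $n\mapsto\mathbf a_n$ from $\omega$ into
$\bigcup_{w\in W}D(w)$.
\end{enumerate}
\end{definition}

These are models for $\LH$, the second-order modal language with $\#$. At a
world $w$, first-order quantifiers range over $D(w)$, $k$-ary second-order
quantifiers over all subsets of $D(w)^k$, and $\Box$ and $\Diamond$ over the
\emph{accessible} worlds, that is, the $s$ with $R(w,s)$. Variables keep their
values from world to world, and the value of a free variable need not exist at
the world of evaluation. At every world $\#X$ denotes $\mathbf a_{|X|}$. We
write $\Gamma\vPI\theta$ if, in every PI model and under every assignment,
$\theta$ holds at each world where all of $\Gamma$ holds.

\begin{exmp}\label{ex:min}
The \emph{minimal model} $\M_0$ has $W=\omega$ with its usual order,
$D(n)=\{0,\dots,n\}$, and $\mathbf a_n=n$.
\end{exmp}

\subsection{Main Results}

We write $\PAO$ and $\PAT$ for first- and second-order Peano arithmetic, $\TAO$
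and $\TAT$ for first- and second-order true arithmetic, and $\ACA$ for the
subsystem of $\PAT$ with arithmetical comprehension
(Appendix~\ref{ap:theories}). A PI model can be coded by a set of numbers, and
so for finite $\Gamma$ the claim $\Gamma\vPI\theta$ is expressed by a sentence
$\arith{\Gamma\vPI\theta}$ of second-order arithmetic
(Appendix~\ref{ap:coding}). Stafford's \emph{external} and \emph{internal}
theories are
\[
\EPI=\{\theta\mid\ \vPI\theta\}
\qquad\text{and}\qquad
\IPI=\{\theta\mid\ACA\vdash\arith{\vPI\theta}\}.
\]
We prove both of his main results (Stafford 2021, Theorems 1.8 and 1.9). The
notions of generalised translation and verifiable interpretation are his, and
are recalled in Section~\ref{sec:pos}.

\begin{thm}[Stafford]\label{thm:pos}
There is a generalised translation of the language of $\PAO$ into $\LH$ which
\begin{enumerate}
\item[(i)] interprets $\TAO$ in $\EPI$, and
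\item[(ii)] interprets $\PAO$ in $\IPI$, and does so $\PAO$-verifiably.
\end{enumerate}
\end{thm}

\begin{thm}[Stafford]\label{thm:neg}
A generalised translation of the language of $\PAT$ into $\LH$ can neither
\begin{enumerate}
\item[(i)] interpret $\TAT$ in $\EPI$, nor
\item[(ii)] $\PAT$-verifiably interpret $\PAT$ in $\IPI$.
\end{enumerate}
\end{thm}

Our proof of Theorem~\ref{thm:pos} rests on two observations. First, Frege
needs the ancestral to separate the finite cardinals from the others, but in a
PI model there are no others. Second, $\IPI$ is defined by provability in
$\ACA$, which already contains $\PAO$. So once $\ACA$ proves that each formula
is equivalent to the truth of its translation at a world, no axiom of
arithmetic and no rule of logic needs separate attention.

\subsection{Earlier Work}

Stafford's proof of Theorem~\ref{thm:pos} follows the plan of Frege's
\emph{Grundlagen} and passes through twenty-four lemmas. Six describe the
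natural number predicate defined by the ancestral, thirteen verify Robinson's
arithmetic, and two establish stability and induction. The last three deal
with preservation of deductions, with the theorems of $\PAO$, and with $\TAO$.
Here Lemmas~\ref{lem:grow} and~\ref{lem:mirror} replace all of these. His
Lemma~5.5, which is stated without proof and used only for $\TAO$, is an
external, one-directional relative of our Lemma~\ref{lem:mirror}.

The reading of $\exists$ as $\Diamond\exists$ is taken from Linnebo (2013). The
induction in Lemma~\ref{lem:mirror} is the semantic mirroring argument of
Hamkins and Linnebo (2022, Theorem~1), who show that truth in a structure
agrees with modalized truth in a system of substructures converging to it.
Gorbow (2025) and Hamkins (2025) discuss such systems for arithmetic, and
Hamkins and Wo\l oszyn (2020, Theorem~47) interpret true arithmetic in the
modal theory of finite graphs by a similar induction. Shapiro (2024) develops
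a different potentialist Frege arithmetic, in which Hume's Principle
individuates the numbers but does not generate them. We claim no novelty for
the mirroring argument. What we add is that it applies directly to the values
of $\#$, and that carrying it out in $\ACA$ settles the internal theory and the
verifiability claim along with the external theory.

The idea of deriving Theorem~\ref{thm:neg} from the theorems of Tarski and
G\"odel is Stafford's, and our proof of part (i) is a small variation on his.
For part (ii) he uses finite axiomatisations of the systems
$\Pi^1_k\text{-}\mathsf{CA}_0$ and a second-order reflection principle for
$\ACA$. We apply the verification to one sentence, and then the consistency of
$\ACA$ is enough.

\subsection{Outline of Paper}

Section~\ref{sec:defs} defines the translation, and Section~\ref{sec:mirror}
shows that it mirrors arithmetic. Theorem~\ref{thm:pos} follows in
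Section~\ref{sec:pos}. Section~\ref{sec:neg} proves Theorem~\ref{thm:neg}. The
appendices record the theories and the coding.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions without the Ancestral}\label{sec:defs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Like Stafford, we formulate arithmetic with a constant $0$ and with relation
symbols $S,+,\times$ for the graphs of successor, addition and multiplication.
An atomic formula is then $\rho(t_1,\dots,t_k)$, where $\rho$ is one of
$=,S,+,\times$ and each $t_i$ is a variable or $0$. We treat $\forall$ as
$\neg\exists\neg$.

Let $X\approx Y$ say that some binary relation is the graph of a bijection
from $X$ to $Y$, and let $X\times Y\approx Z$ say that some ternary relation is
the graph of a bijection from $X\times Y$ to $Z$. To each $\rho$ we assign the
usual formula of pure second-order logic:
\begin{align*}
C_{=}(X,Y)&\equiv X\approx Y,\\
C_{S}(X,Y)&\equiv\exists u\,(Yu\wedge X\approx Y-\{u\}),\\
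C_{+}(X,Y,Z)&\equiv\exists U\,(U\subseteq Z\wedge X\approx U\wedge Y\approx Z-U),\\
C_{\times}(X,Y,Z)&\equiv X\times Y\approx Z.
\end{align*}
The quantifiers at a world $s$ range over all relations on the finite set
$D(s)$. Hence for all $A_1,\dots,A_k\subseteq D(s)$,
\begin{equation}\label{eq:count}
\M,s\vDash C_\rho(A_1,\dots,A_k)\iff\rho(|A_1|,\dots,|A_k|).
\end{equation}
This is just the bijection, sum and product rules for counting finite sets,
and so it is provable in $\ACA$.

Our domain formula is Frege's definition of `$x$ is a number' (1884, \S72):
\[
\delta(x)\equiv\exists X\,(x=\#X).
\]

\begin{definition}\label{def:F}
The map $(\cdot)^\F$ commutes with the propositional connectives, and
\begin{align*}
\rho(t_1,\dots,t_k)^\F&\equiv
\Diamond\exists X_1,\dots,X_k\Bigl(\bigwedge_{i=1}^k t_i=\#X_i
\ \wedge\ C_\rho(X_1,\dots,X_k)\Bigr),\\
(\exists y\,\psi)^\F&\equiv\Diamond\exists y\,(\delta(y)\wedge\psi^\F).
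\end{align*}
Here $0=\#X$ abbreviates $\neg\exists u\,Xu$.
\end{definition}

This map is primitive recursive and preserves free variables.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proving the Mirroring Lemma}\label{sec:mirror}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need one fact about accessibility.

\begin{lem}\label{lem:grow}
$\ACA$ proves that, in any PI model, for every world $w$ and number $n$ there
is a world accessible from $w$ whose domain includes
$\{\mathbf a_j\mid j<n\}$.
\end{lem}

\begin{proof}
For fixed $\M$ and $w$ the claim is arithmetical, so we may use induction on
$n$. For $n=0$ take $w$. If $s$ works for $n$, then a common upper bound of $s$
and a world containing $\mathbf a_n$ works for $n+1$.
\end{proof}

\begin{lem}[Mirroring]\label{lem:mirror}
For each formula $\varphi(x_1,\dots,x_p)$ in the language of $\PAO$, $\ACA$
proves that for all PI models $\M$, all worlds $w$ and all $n_1,\dots,n_p$,
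\begin{equation}\label{eq:mirror}
\M,w\vDash\varphi^\F(\mathbf a_{n_1},\dots,\mathbf a_{n_p})
\iff\varphi(n_1,\dots,n_p).
\end{equation}
The derivation is given by a primitive recursive function of $\varphi$, and
$\PAO$ proves this.
\end{lem}

\begin{proof}
We use induction on $\varphi$, arguing in $\ACA$ within each step.

Let $\varphi$ be $\rho(t_1,\dots,t_k)$. Put $m_i=n_j$ if $t_i$ is $x_j$, and
$m_i=0$ if $t_i$ is $0$. Since $\mathbf a$ is injective, a subset $X_i$ of the
domain of a world satisfies $t_i=\#X_i$ there exactly when $|X_i|=m_i$. So by
\eqref{eq:count}, $\varphi^\F$ holds at $w$ if and only if
\begin{quote}
$\rho(m_1,\dots,m_k)$, and the domain of some world accessible from $w$ has
subsets of sizes $m_1,\dots,m_k$.
\end{quote}
The second conjunct always holds: apply Lemma~\ref{lem:grow} with
$n=\max_i m_i$ and take the sets $\{\mathbf a_j\mid j<m_i\}$.

The propositional cases are immediate, because both sides of
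\eqref{eq:mirror} commute with the connectives.

Let $\varphi$ be $\exists y\,\psi(y,x_1,\dots,x_p)$. Anything satisfying
$\delta$ at a world is some $\mathbf a_m$, and the induction hypothesis covers
every world. So $\varphi^\F$ holds at $w$ if and only if there is an $m$ such
that
\begin{quote}
$\psi(m,n_1,\dots,n_p)$, and $\mathbf a_m$ exists and satisfies $\delta$ at
some world accessible from $w$.
\end{quote}
Again the second conjunct always holds: apply Lemma~\ref{lem:grow} with
$n=m+1$ and note that $\mathbf a_m=\#\{\mathbf a_j\mid j<m\}$.

Finally, the derivation just described for $\varphi$ consists of the
derivations for its immediate subformulas, followed by one of finitely many
templates filled in with $\varphi$ and its variables. This is a primitive
recursion on $\varphi$. By induction on the code of $\varphi$, $\PAO$ proves
that the result is an $\ACA$-derivation with the required last
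line.\footnote{This induction concerns only the syntax of derivations. For
each $\varphi$ both sides of \eqref{eq:mirror} are particular arithmetical
formulas, so neither $\PAO$ nor $\ACA$ needs a satisfaction predicate.}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:pos}}\label{sec:pos}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first recall what has to be shown (Stafford 2021, Definitions 5.1 and 5.3).
In our signature a formula is \emph{unnested} if $0$ occurs only in equations
between $0$ and a variable. Any formula can be effectively rewritten as an
equivalent unnested one.

\begin{definition}\label{def:int}
A \emph{generalised translation} from a logic with derivability relation
$\vdash_A$ to one with derivability relation $\vdash_B$ consists of a recursive
map $(\cdot)^\G$ on formulas and a domain formula $\delta(x)$. The map must
preserve free variables, commute with the propositional connectives, and
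satisfy
\begin{equation}\label{eq:T}
\varphi_1,\dots,\varphi_l\vdash_A\psi
\quad\Longrightarrow\quad
\delta(x_1),\dots,\delta(x_p),\varphi_1^\G,\dots,\varphi_l^\G\vdash_B\psi^\G
\end{equation}
for unnested formulas with free variables $x_1,\dots,x_p$. It
\emph{interprets} $\mathsf T_A$ in $\mathsf T_B$ if, for all unnested sentences
$\chi$,
\begin{equation}\label{eq:I}
\mathsf T_A\vdash_A\chi\quad\Longrightarrow\quad\mathsf T_B\vdash_B\chi^\G.
\end{equation}
An interpretation between recursively presented theories is
\emph{$\mathsf T$-verifiable} if \eqref{eq:T} and \eqref{eq:I} are witnessed by
recursive maps on proofs, $\mathsf T$ proves that these maps and $(\cdot)^\G$
are total, and $\mathsf T$ proves the universal closures of the
arithmetisations of \eqref{eq:T} and \eqref{eq:I}.
\end{definition}

We keep Stafford's conventions for the two modal theories. For $\EPI$, the
relation $\vdash_B$ is $\vPI$. For $\IPI$, a proof of $\Gamma\vdash_B\theta$ is
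an $\ACA$-derivation of $\arith{\Gamma\vPI\theta}$. In both cases
$\mathsf T_B\vdash_B\theta$ means $\theta\in\mathsf T_B$.

\begin{proof}[Proof of Theorem~\ref{thm:pos}.ii]
Let $\varphi_1,\dots,\varphi_l,\psi$ be first-order formulas with free
variables $x_1,\dots,x_p$, and suppose that $\ACA$ proves the universal closure
of $\bigwedge_i\varphi_i\to\psi$. We claim that
\begin{equation}\label{eq:transfer}
\ACA\vdash
\arith{\delta(x_1),\dots,\delta(x_p),\varphi_1^\F,\dots,\varphi_l^\F\vPI\psi^\F}.
\end{equation}
Argue in $\ACA$, and let the premises hold at a world $w$. Because of
$\delta(x_j)$, the value of $x_j$ is some $\mathbf a_{n_j}$. By
Lemma~\ref{lem:mirror} each $\varphi_i(n_1,\dots,n_p)$ holds. Hence so does
$\psi(n_1,\dots,n_p)$, and by Lemma~\ref{lem:mirror} again $\psi^\F$ holds at
$w$. This proves the claim.

Since $\ACA$ contains first-order logic, the claim gives \eqref{eq:T}. Since
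$\ACA$ contains $\PAO$, the case $l=p=0$ gives \eqref{eq:I}.

The witnessing maps on proofs can be read off. For \eqref{eq:T}, discharge the
assumptions of the given proof and generalise. For \eqref{eq:I}, replace each
induction axiom in the given proof by its derivation in $\ACA$
(Appendix~\ref{ap:theories}). In either case, append the derivations from
Lemma~\ref{lem:mirror} for the $\varphi_i$ and $\psi$, and then the argument
for \eqref{eq:transfer}. The derivations from the lemma are primitive recursive
and $\PAO$-provably correct, by its last clause. So are the other pieces, which
come from the deduction theorem and from filling in fixed templates. Thus
$\PAO$ proves that both maps are total and send proofs to proofs of the
required conclusions, and so it proves \eqref{eq:T} and \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}.i]
The theorems of $\ACA$ are true, and every PI model, being countable, is
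isomorphic to a coded one. So \eqref{eq:transfer} gives \eqref{eq:T} for
$\vPI$, and \eqref{eq:mirror} holds in every PI model. In particular, if $\chi$
is a true sentence then $\chi^\F$ holds at every world of every PI model. This
is \eqref{eq:I}.
\end{proof}

\begin{rem}
Both interpretations are faithful. For $\ACA$ proves that $\M_0$ is a PI model,
and hence by Lemma~\ref{lem:mirror} it proves
$\chi\leftrightarrow\arith{\vPI\chi^\F}$ for each first-order sentence $\chi$.
So $\chi^\F\in\EPI$ only if $\chi$ is true. And since $\ACA$ is conservative
over $\PAO$ (Simpson 2009, \S IX.1), $\chi^\F\in\IPI$ only if $\PAO\vdash\chi$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:neg}}\label{sec:neg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mathbb N^2$ be the standard model of $\PAT$. We use the following
textbook facts.
\begin{enumerate}
\item[(F1)] $\TAO$ is definable in $\mathbb N^2$, but $\TAT$ is not. These are
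Tarski's definition of truth and his undefinability theorem.
\item[(F2)] $\PAT$ proves $\Con(\ACA)$, but not $\Con(\PAT)$. The first half
holds already for the subsystem $\mathsf{ATR}_0$ (Simpson 2009, \S VIII.1). The
second is G\"odel's second incompleteness theorem.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:neg}.i]
Suppose $(\cdot)^\G$ interprets $\TAT$ in $\EPI$, and let $\chi$ be an unnested
sentence. If $\chi$ is true then $\vPI\chi^\G$, and if $\chi$ is false then
$\vPI\neg\chi^\G$. Hence $\chi$ is true if and only if $\M_0,0\vDash\chi^\G$.
As $\M_0$ is recursive and its worlds are finite, this last condition is
expressed by a sentence of first-order arithmetic computable from $\chi$
(Appendix~\ref{ap:coding}). So $\TAT$ is the preimage of $\TAO$ under a
recursive function. Recursive functions are definable in $\mathbb N^2$, so this
contradicts (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}.ii]
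Suppose $(\cdot)^\G$ is a $\PAT$-verifiable interpretation of $\PAT$ in $\IPI$.
Let $\chi$ be $\exists x\,(x=x)$. The translation of $\chi\wedge\neg\chi$ is
$\chi^\G\wedge\neg\chi^\G$; let $\sigma$ be the sentence
$\arith{\vPI\chi^\G\wedge\neg\chi^\G}$. Since $\PAT$ proves every true
$\Sigma^0_1$ sentence, it verifies the computation of this one translation.
Instantiating the arithmetisation of \eqref{eq:I} therefore gives
\[
\PAT\vdash\Prv_{\PAT}(\chi\wedge\neg\chi)\to\Prv_{\ACA}(\sigma).
\]
But $\ACA\vdash\neg\sigma$, because $\ACA$ proves that $\M_0$ is a PI model and
that $\chi^\G\wedge\neg\chi^\G$ fails at its world $0$. So
$\PAT\vdash\Prv_{\ACA}(\neg\sigma)$. It follows that
$\PAT\vdash\Con(\ACA)\to\Con(\PAT)$, which contradicts (F2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The values of $\#$ in a PI model form a copy of the natural numbers of the
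metatheory, and the modalized quantifiers reach all of that copy from any
world. The modal theory therefore recovers exactly the first-order arithmetic
of its metatheory: $\TAO$ in the external case and $\PAO$ in the internal one.
A derivation of the axioms in the manner of the \emph{Grundlagen} keeps its
interest for the logicist, particularly as a guide to a deductive system for
$\LH$. But the interpretability results for $\EPI$ and $\IPI$ do not depend on
one.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theories of Arithmetic}\label{ap:theories}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The basic axioms say that $S,+,\times$ are graphs of total functions, that
successor is injective and omits $0$, and that addition and multiplication obey
their recursion equations. $\PAO$ adds induction for all first-order formulas.
$\PAT$ adds instead the induction axiom for sets, and comprehension for all
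formulas. $\ACA$ is $\PAT$ with comprehension restricted to \emph{arithmetical}
formulas, which may have set parameters but no set quantifiers. Induction for
an arithmetical formula $\varphi$ is derived in $\ACA$ by forming
$\{n\mid\varphi(n)\}$ and applying the induction axiom. In particular $\ACA$
contains $\PAO$.

$\TAO$ and $\TAT$ are the sets of first- and second-order sentences true in the
standard model. $\Prv_{\mathsf T}$ and $\Con(\mathsf T)$ are the usual
provability predicate and consistency statement, and we identify formulas with
their G\"odel numbers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formal Definition of Validity in $\ACA$}\label{ap:coding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We follow Stafford (2021, Appendix~B). Worlds and objects are numbers, and
finite sets and relations are coded by numbers in any standard way. A PI model
is a set $\M$ coding $W$, $R$ and the graphs of $D$ and $\mathbf a$, subject to
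the conditions of Definition~\ref{def:pi}, all of which are
arithmetical.\footnote{Stafford's clause (B.4) does not repeat the requirement
that each $\mathbf a_n$ lie in some world. We include it, since it is part of
the definition being formalised (his Definition~1.2) and his own proof relies
on it, for instance in his Lemma~3.7.}

For each formula $\theta$ of $\LH$, the statement $\M,w\vDash\theta$ is a
formula $\theta^*(\M,w)$ of arithmetic. Atomic formulas become equations and
statements of membership in coded finite relations, with $\#X$ read as
$\mathbf a_{|X|}$. The map $(\cdot)^*$ commutes with the connectives, and for
$k$-ary $P$,
\begin{align*}
(\exists x\,\theta)^*(\M,w)&\equiv\exists x\,(x\in D(w)\wedge\theta^*(\M,w)),\\
(\exists P\,\theta)^*(\M,w)&\equiv\exists P\,(P\subseteq D(w)^k\wedge\theta^*(\M,w)),\\
(\Diamond\theta)^*(\M,w)&\equiv\exists s\,(R(w,s)\wedge\theta^*(\M,s)).
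\end{align*}
The clauses for $\forall$ and $\Box$ are dual. On the right $P$ ranges over
numerical codes, so $\theta^*$ is arithmetical and $\M$ is its only set
variable. The sentence $\arith{\Gamma\vPI\theta}$ says that
$\bigwedge_{\gamma\in\Gamma}\gamma^*(\M,w)\to\theta^*(\M,w)$ for all PI models
$\M$, all $w\in W$, and all values in $\M$ of the free variables.

The code of $\M_0$ is a primitive recursive set. $\ACA$ proves that it exists,
by comprehension, and that it satisfies Definition~\ref{def:pi}. For a sentence
$\theta$, substituting the first-order definition of this set for $\M$ in
$\theta^*(\M,0)$ gives a first-order sentence expressing $\M_0,0\vDash\theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{References}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}%
\setlength{\itemsep}{2pt}}
\item Frege, G. (1884). \emph{Die Grundlagen der Arithmetik}. Breslau: Koebner.
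\item Gorbow, P. (2025). Development processes. arXiv:2509.18848.
\item Hamkins, J.~D. (2025). A potentialist conception of ultrafinitism.
arXiv:2512.06564.
\item Hamkins, J.~D. and \O.~Linnebo (2022). The modal logic of set-theoretic
potentialism and the potentialist maximality principles. \emph{Review of
Symbolic Logic} 15, 1--35. Cited from arXiv:1708.01644.
\item Hamkins, J.~D. and W.~A. Wo\l oszyn (2020). Modal model theory.
arXiv:2009.09394.
\item Hodes, H. (1990). Where do the natural numbers come from?
\emph{Synthese} 84, 347--407.
\item Linnebo, \O. (2013). The potential hierarchy of sets. \emph{Review of
Symbolic Logic} 6, 205--228.
\item Shapiro, S. (2024). Aristotle meets Frege: from potentialism to Frege
arithmetic. \emph{Journal for the Philosophy of Mathematics} 1.
doi:10.36253/jpm-2937.
\item Simpson, S.~G. (2009). \emph{Subsystems of Second Order Arithmetic}.
2nd ed. Cambridge University Press.
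\item Stafford, W. (2021). The potential in Frege's theorem. arXiv:2101.04598.
\end{list}
\endgroup

\end{document}
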